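\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{float}
\usepackage{youngtab}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{remark}{Remark}

\def\ms{\medskip}
\def\Z{{\mathbb Z}}\def\R{{\mathbb R}}
\def\eps{\varepsilon}\def\la{\lambda}
\def\cA{{\mathcal A}}\def\cL{{\mathcal L}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\title{Normal approximation over the whole range\\ for $(s,s+1)$-cores with distinct parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koml\'os, Sergel and Tusn\'ady showed that the size of a random $(s,s+1)$-core with distinct parts is normal up to an additive error $O(1/\sqrt s)$. We give an explicit normal approximation with small relative error that holds from one end of the distribution to the other. It comes from a complete asymptotic expansion, uniform in $s$ and $n$, for the number of these cores of size $n$. We deduce the exact asymptotic constant in their theorem, and unimodality for large $s$. The leading terms extend to $(s,ds\pm1)$-cores throughout the range of large deviations.
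\end{abstract}

\parindent=0pt

\section{Introduction}

A partition $\la=(\la_1\ge\dots\ge\la_k>0)$ has \emph{size} $\la_1+\dots+\la_k$ and \emph{length} $\ell(\la)=k$. We draw it as a Ferrers diagram, with the longest row at the bottom. The \emph{hook} of a cell consists of that cell, the cells to its right and the cells above it. A partition with no hook of length $s$ or $t$ is an \emph{$(s,t)$-core}. Figure \ref{fig:cores} gives an example.

\begin{figure}[H]
$$\emptyset\quad\young(1)\quad\young(21)\quad\young(321)\quad\young(1,31)$$
\caption{The five $(4,5)$-cores with distinct parts, and their hook lengths.}
\label{fig:cores}
\end{figure}

For coprime $s$ and $t$, Jaclyn Anderson \cite{anderson} counted the $(s,t)$-cores, and Chaim Even-Zohar \cite{EZ} found the limit law of their size, which is not normal. Requiring distinct parts changes the picture. Let $a_s(n)$ be the number of $(s,s+1)$-cores of size $n$ with distinct parts. Armin Straub \cite{straub} and Huan Xiong \cite{xiong} showed that $\sum_na_s(n)$ is the Fibonacci number $Fib_{s+1}$. The largest size is $M_s=\lfloor s(s+1)/6\rfloor$.

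\ms
Let $X_s$ be the size of a uniformly chosen core of this kind, with mean $\mu$ and variance $\sigma^2$. Write $\Phi$ and $\varphi$ for the standard normal distribution function and density. Confirming a conjecture of Anthony Zaleski \cite{zaleski}, J\'anos Koml\'os, Emily Sergel and G\'abor Tusn\'ady \cite{KST} proved
\begin{equation}\label{eq:KST}
\sup_{x\in\R}\big|P(X_s\le\mu+x\sigma)-\Phi(x)\big|=O(1/\sqrt s).
\end{equation}
Zaleski \cite{zaleski2} also conjectured normality for $(s,ds-1)$-cores with distinct parts, and Xiong and Wenston Zang \cite{XZ} studied the moments for $ds\pm1$. Jiange Li, Yetong Sha and Xiong \cite{LSX} obtained the rate in \eqref{eq:KST} for $ds+1$ with $d\ge3$, along with sub-Gaussian upper bounds for the tails.

\ms
The error in \eqref{eq:KST} is much larger than any single probability $P(X_s=n)$. It also exceeds the tail probabilities beyond about $\sqrt{\log s}$ standard deviations, while the range of $X_s$ spans a constant times $\sqrt s$ of them. We determine both kinds of probability over the whole range.

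\ms
Let $f:\R\to(0,\infty)$ be the inverse of the function $y\mapsto3y+\log\tanh(y/2)$, and put
$$
\Lambda(\tau)=\int_0^1f(\tau x)\,dx,\qquad
A(\tau)=\big(3+2e^{-f(\tau)}-3e^{-2f(\tau)}\big)^{-1/2}.
$$
We will see that $\Lambda''>0$ and that $\Lambda'$ maps $\R$ onto $(0,1/6)$. Define
$$
w(\tau)=\sgn(\tau)\sqrt{2\big(\tau\Lambda'(\tau)-\Lambda(\tau)+\Lambda(0)\big)},\qquad
u(\tau)=\tau\sqrt{\Lambda''(\tau)}\,\frac{A(0)}{A(\tau)},\qquad
\beta=\frac1w\log\frac uw .
$$
The functions $w/\tau$ and $u/\tau$ are positive and real-analytic, and they agree at $0$. So $\beta$ is real-analytic on $\R$. For an integer $0<n<M_s$, define $S$, $N$, $\tau$ and $r$ by
$$
S=s+\tfrac12,\qquad N=\min(n,M_s-n),\qquad \Lambda'(\tau)=\frac n{S^2},\qquad
r=\sqrt S\,w(\tau)+\frac{\beta(\tau)}{\sqrt S}.
$$

\begin{theorem}\label{thm:main}
For all $s$ and all $0<n<M_s$,
$$
P(X_s\le n)=\Phi(r)\big(1+O(N^{-1/2})\big),\qquad
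P(X_s\ge n)=\Phi(-r)\big(1+O(N^{-1/2})\big).
$$
\end{theorem}

The implied constants are absolute. In particular, the relative error is $O(1/s)$ as long as $n/M_s$ stays away from $0$ and $1$. Theorem \ref{thm:main} rests on a local result of arbitrary precision.

\begin{theorem}\label{thm:local}
There are real-analytic functions $c_1,c_2,\dots$ on $\R$ such that for every fixed $K\ge1$, uniformly in $s$ and $0<n<M_s$,
$$
a_s(n)=\frac{A(\tau)\,e^{S(\Lambda(\tau)-\tau\Lambda'(\tau))}}{\sqrt{2\pi S^3\Lambda''(\tau)}}
\left(1+\sum_{k=1}^{K-1}\frac{c_k(\tau)}{S^k}+O(N^{-K/2})\right).
$$
The $k$th term of the sum is $O(N^{-k/2})$.
\end{theorem}

\begin{corollary}\label{cor:constant}
Let $\kappa=\Lambda'''(0)/\Lambda''(0)^{3/2}=-(3/2)^{5/2}\,5^{-1/4}$. Uniformly for $x\in\R$,
\begin{equation}\label{eq:edgeworth}
P(X_s\le\mu+x\sigma)=\Phi(x)+\frac{\kappa}{6\sqrt s}(1-x^2)\varphi(x)+O(1/s).
\end{equation}
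Hence the supremum in \eqref{eq:KST} equals $C_*/\sqrt s+O(1/s)$, where
$C_*=\dfrac{3\sqrt3}{16\cdot5^{1/4}\sqrt\pi}=0.1225\ldots$
\end{corollary}

\begin{corollary}\label{cor:unimodal}
There is an absolute constant $N_1$ such that $a_s(n)^2>a_s(n-1)a_s(n+1)$ whenever $N\ge N_1$. For all large $s$, the sequence $a_s(0),\dots,a_s(M_s)$ is unimodal.
\end{corollary}

For other moduli we prove the leading terms away from the two ends. Some restriction on $n$ is then necessary, as the remark closing Section \ref{sec:d} shows.

\begin{theorem}\label{thm:d}
Fix $d\ge2$ and a sign. Consider the $(s,ds\pm1)$-cores with distinct parts, and let $M$ be their largest size. There are real-analytic functions $\Lambda_d$ and $A_d$ on $\R$, with $\Lambda_d''>0$ and $A_d>0$, such that the following holds for every fixed $\delta>0$ and all large $s$. With $\Lambda_d,A_d,s$ in place of $\Lambda,A,S$, the formulas of Theorem \ref{thm:main} and of Theorem \ref{thm:local} with $K=1$ are valid with relative error $O(1/s)$, uniformly for $\delta M\le n\le(1-\delta)M$.
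\end{theorem}

The shape of $r$ is taken from Ole Barndorff-Nielsen's modified signed likelihood root \cite{BN}; see also \cite{LR}. The closest models for Theorem \ref{thm:local} are the formulas for restricted partitions due to George Szekeres \cite{szekeres}, to Stephen Melczer, Greta Panova and Robin Pemantle \cite{MPP}, and to Walter Bridges \cite{bridges}. The generating functions in those problems are products. We work instead with a recurrence, to which we apply the classical WKB ansatz (see \cite{costin}). Near the largest size, three characteristic roots of the recurrence have almost the same modulus. We therefore control the errors by positivity, which needs no spectral gap. As in \cite{KST}, results quoted from the literature are called Propositions.

\ms
Section \ref{sec:rec} introduces the recurrence, and Section \ref{sec:gf} solves it asymptotically. Section \ref{sec:local} proves Theorem \ref{thm:local} and Corollary \ref{cor:unimodal}. Section \ref{sec:main} proves Theorem \ref{thm:main} and Corollary \ref{cor:constant}, and Section \ref{sec:d} proves Theorem \ref{thm:d}. Lemmas stated without proof are proved in Section \ref{sec:lemmas}.

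\ms
The letters $c$ and $C$ denote positive constants that may change from line to line, and $x\asymp y$ means $cy\le x\le Cy$. Constants may depend on the order of an expansion or a derivative, but never on $s$ or $n$.

\section{The recurrence}\label{sec:rec}

\begin{proposition}[Straub \cite{straub}]
A nonempty partition $\la$ with distinct parts is an $(s,s+1)$-core exactly when $\la_1+\ell(\la)\le s$.
\end{proposition}

Subtracting a staircase turns the cores with $k$ parts into the partitions in a $k\times(s-2k)$ box. The largest such core has size $m_k=S^2/6-\frac32(k-S/3)^2$. In particular $0<S^2/6-M_s<1$.

\begin{lemma}\label{lem:ends}
Fix $J$. For large $s$, both $a_s(j)$ and $a_s(M_s-j)$ are non-decreasing in $j$ for $0\le j\le J$, and they are bounded there in terms of $J$ alone.
\end{lemma}

\begin{proof}
For $j<s$, the number $a_s(j)$ counts all partitions of $j$ into distinct parts. Enlarging the first part shows that it is non-decreasing. Only values $k=S/3+O(\sqrt{J+1})$ contribute to $a_s(M_s-j)$, and for these both sides of the box exceed $J$. Taking complements in the box gives $a_s(M_s-j)=\sum_kp(j-M_s+m_k)$, where $p$ is the partition function, extended by $0$ to negative arguments. This is non-decreasing and bounded.
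\end{proof}

Let $G_s(q)=\sum_na_s(n)q^n$, with $G_0=1$. All sequences below are $0$ at negative indices.

\begin{proposition}[Cigler \cite{cigler}, Zaleski \cite{zaleski}]\label{prop:rec}
We have $G_1=1$, $G_2=1+q$, and
$$G_j=G_{j-1}+q^{j-1}(G_{j-3}+G_{j-4})\qquad(j\ge3).$$
\end{proposition}

From now on,
$$q=e^z,\qquad z=\theta+it,\qquad L=\min(S,1/|\theta|).$$
For a sequence $Y=(Y_j)_{j\ge0}$, put
$(\cL_zY)_j=Y_j-Y_{j-1}-e^{(j-1)z}(Y_{j-3}+Y_{j-4})$.
Proposition \ref{prop:rec} says that $\cL_zG=\mathbf e_0+e^z\mathbf e_2$, where $\mathbf e_j$ is the $j$th unit sequence.

\ms
Consider increasing paths in $\Z$ with steps $1$, $3$ and $4$. A unit step has weight $1$, a longer step ending at $m$ has weight $e^{(m-1)z}$, and weights multiply along a path. Let $\Gamma_{j,m}(z)$ be the total weight of the paths from $j$ to $m$. Then $\cL_z\Gamma_{j,\cdot}=\mathbf e_j$, so every sequence $Y$ satisfies
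\begin{equation}\label{eq:duhamel}
Y_s=\sum_{j=0}^s\Gamma_{j,s}(z)\,(\cL_zY)_j .
\end{equation}
Clearly $|\Gamma_{j,s}(z)|\le\Gamma_{j,s}(\theta)$. The paths also exhibit cancellation when $t\ne0$. Write $\|x\|$ for the distance from $x$ to $2\pi\Z$.

\begin{lemma}\label{lem:cancel}
Let $\omega\in\R$ and $|t|\le\pi$.

{\rm(a)} Take at most $C$ complex numbers with moduli in $[1/C,C]$. Suppose three of them have arguments $\alpha$, $\alpha+\omega+mt$ and $\alpha+\omega+(m+1)t$. Then the modulus of their sum is at most $\exp\big(-c\sum_{|j-m|\le4}\|\omega+jt\|^2\big)$ times the sum of their moduli, where $c$ depends only on $C$.

{\rm(b)} The sum of $\|\omega+jt\|^2$ over any $J\ge2$ consecutive integers $j$ is at least $cJ\min(1,J^2t^2)$.
\end{lemma}

\begin{lemma}\label{lem:minor}
For large $L$ and $|t|\le\pi$, we have $|G_s(e^z)|\le G_s(e^\theta)\exp\big(-cL\min(1,L^2t^2)\big)$.
\end{lemma}

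\begin{proof}
Let $m$ be a positive multiple of $9$ with $m+9\le L$. The recurrence expresses $G_{m+6},\dots,G_{m+9}$ in terms of $G_{m-3},\dots,G_m$ by a $4\times4$ matrix. The entry linking $G_a$ to $G_b$ is the weight of the paths from $a$ to $b$ whose first step ends beyond $m$. There are boundedly many such paths. Their weights have modulus $\asymp1$, since $L|\theta|\le1$.

\ms
From each $a$ such a path can reach $m+2$. It can continue to $m+6$ by the steps $(1,1,1,1)$, $(3,1)$ or $(4)$, which have weights $1$, $q^{m+4}$ and $q^{m+5}$. It can then finish with unit steps. By Lemma \ref{lem:cancel}(a), each entry at $z$ has modulus at most $\exp\big(-c\sum_{j=m}^{m+8}\|jt\|^2\big)$ times its value at $\theta$. Multiply these matrices, bound the remaining steps of the recurrence by the triangle inequality, and apply Lemma \ref{lem:cancel}(b).
\end{proof}

\section{The generating function near the positive axis}\label{sec:gf}

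Let $\cA$ be the ring of real-analytic functions $\R\to\R$ that are given near $+\infty$, and also near $-\infty$, by a convergent power series in $e^{-|v|/3}$. Let $\cA_0$ be the ideal of those that vanish at both ends. Differentiation maps $\cA$ onto $\cA_0$. Finitely many members of $\cA$ extend to bounded analytic functions on a common simply connected domain
$$\Omega=\{|\im v|<\delta\}\cup\{|\re v|>R\},$$
and those in $\cA_0$ are $O(e^{-|\re v|/3})$ there. Let $\Omega'$ be the same domain with $\delta/2$ and $R+1$ in place of $\delta$ and $R$.

\ms
In this section we assume
\begin{equation}\label{eq:major}
|t|\le\eps/L,
\end{equation}
where $\eps$ is a small constant. Then $|z|\le2/L$. Also $xz\in\Omega'$ for $0\le x\le S$, because $|x\theta|\le R+1$ forces $x\le(R+1)L$.

\ms
Put $\gamma=(1+\sqrt5)/2$ and
$$p_1=e^{-f(v)},\qquad p_3=e^{v-3f(v)},\qquad p_4=e^{v-4f(v)},\qquad \nu=p_1+3p_3+4p_4.$$
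The definition of $f$ amounts to $p_1+p_3+p_4=1$. Thus $e^{f(v)}$ is the growth rate of the recurrence when $q^{j-1}$ is frozen at $e^v$.

\begin{lemma}\label{lem:f}
The functions $p_1,p_3,p_4,f',1/\nu,\log A$ belong to $\cA$. The vector $(p_1,p_3,p_4,f')$ tends to $(1,0,0,0)$ at $-\infty$ and to $(0,1,0,\frac13)$ at $+\infty$. Moreover $f''>0$, $f(v)-vf'(v)\ge0$, and
$$f(0)=\log\gamma,\quad f'(0)=\tfrac15,\quad f''(0)=\tfrac{2\sqrt5}{125},\quad f'''(0)=-\tfrac6{625},\quad A(0)=\sqrt{\gamma/5}.$$
\end{lemma}

This gives the properties of $\Lambda$ used in the introduction. Since $\Lambda^{(m)}(0)=f^{(m)}(0)/(m+1)$, it also gives the value of $\kappa$. Binet's formula becomes
\begin{equation}\label{eq:binet}
Fib_{s+1}=A(0)e^{S\Lambda(0)}+O(\gamma^{-s}).
\end{equation}
For $0<y\le S$, write $\Psi_y(z)=\int_0^yf(xz)\,dx=y\Lambda(yz)$.

\begin{lemma}\label{lem:Psi}
Assume \eqref{eq:major} and let $\ell=\min(y,L)$. Then
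$$\Psi_y^{(m)}(z)=O(\ell^{m+1})\quad(m\ge2),\qquad \Psi_y''(\theta)\asymp\ell^3,\qquad \re\Psi_y(z)\le\Psi_y(\theta)-c\ell^3t^2.$$
Also $\min\big(\Psi_S'(\theta),\,S^2/6-\Psi_S'(\theta)\big)\asymp L^2$.
\end{lemma}

Given $K\ge1$ and functions $g_0,g_1,\ldots\in\cA$, define
$$W_j(z)=\exp\Big(\Psi_{j+1/2}(z)+\sum_{k<K}z^kg_k\big((j+\tfrac12)z\big)\Big).$$

\begin{theorem}\label{thm:gf}
There are $g_0=\log A,\,g_1,g_2,\ldots\in\cA$ such that for each $K$, if $L$ is large and \eqref{eq:major} holds with $\eps$ small, then
$$G_s(e^z)=W_s(z)+O\big(L^{-K}e^{\Psi_S(\theta)}\big).$$
\end{theorem}

We need two lemmas, under the same assumptions on $L$ and $t$. The first makes $W$ nearly satisfy the recurrence. The second repairs its initial values.

\begin{lemma}\label{lem:wkb}
One can choose $g_0=\log A,\,g_1,g_2,\ldots\in\cA$ so that, for each $K$ and $4\le j\le s$,
$$(\cL_zW)_j=D_jW_j,\qquad D_j=O\big(|z|^{K+1}e^{-j|\theta|/3}\big).$$
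\end{lemma}

We set $D_j=0$ for $j\le3$. Note that $\sum_{j\le s}|D_j|=O(L^{-K})$.

\begin{lemma}\label{lem:layer}
For this choice there are real numbers $b_k$ and $B_j^{(k)}$, with $B_j^{(k)}$ of polynomial growth in $j$ for each $k$, such that the following holds for each $K$. If $b(z)=\sum_{k<K}b_kz^k$ and $B_j=\sum_{k<K}B_j^{(k)}z^k$, then
\begin{equation}\label{eq:layer}
\big(\cL_z(W-B-b(z)G)\big)_j=D_jW_j+O\big(L^{-K}(j+1)^C\big)\qquad(0\le j\le L).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:gf}]
We first show that
\begin{equation}\label{eq:green}
\Gamma_{j,s}(\theta)=O\big(W_s(\theta)/W_j(\theta)\big).
\end{equation}
At $z=\theta$, the numbers $W_m$ and the coefficients of the recurrence are positive. So for $m>\max(j,3)$, Lemma \ref{lem:wkb} gives
$$\frac{\Gamma_{j,m}}{W_m}\le(1+|D_m|)\max_{0\le m'<m}\frac{\Gamma_{j,m'}}{W_{m'}}.$$
For $m\le\max(j,3)$ the left side is $O(1/W_j)$. Since $\prod(1+|D_m|)=O(1)$, this proves \eqref{eq:green}.

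\ms
Now redefine $B_j=0$ for $j>L$, and put $Y=W-B-b(z)G$. For $L<j\le L+4$ we have $(\cL_zB)_j=O(L^C)$. Thus, after enlarging $C$, \eqref{eq:layer} holds for all $j\le s$, and its error term is absent for $j>L+4$.

\ms
Lemma \ref{lem:Psi} gives $|W_j(z)|=O(W_j(\theta))$. Since $f$ is positive and $f(x\theta)\ge f(-1)$ for $0\le x\le L$, we also have $W_j(\theta)\ge ce^{c\min(j,L)}$. By \eqref{eq:duhamel} and \eqref{eq:green},
$$|Y_s|\le CW_s(\theta)\Big(\sum_{j\le s}|D_j|+L^{-K}\sum_{j\ge0}(j+1)^Ce^{-cj}\Big)=O\big(L^{-K}W_s(\theta)\big).$$
The term $B_s=O(L^C)$ obeys the same bound, and $W_s(\theta)\asymp e^{\Psi_S(\theta)}$. Hence
$$b(z)G_s(e^z)=W_s(z)+O\big(L^{-K}e^{\Psi_S(\theta)}\big).$$
Taking $z=0$ and $s\to\infty$, we get $b_0=1$ from \eqref{eq:binet}. It remains to divide by $b(z)$. Up to a factor $1+O(|z|^K)$, this subtracts from $g_k$ the $k$th coefficient of the formal series $\log\sum_jb_jz^j$. In particular it leaves $g_0$ unchanged.
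\end{proof}

\section{The number of cores of a given size}\label{sec:local}

Fix $0<n<M_s$ and choose $\theta=\tau/S$. Then $\Psi_S'(\theta)=n$ and $L=S/\max(1,|\tau|)$. By Lemma \ref{lem:Psi},
$$L\asymp\sqrt N,\qquad V:=\Psi_S''(\theta)=S^3\Lambda''(\tau)\asymp L^3.$$
The main term of Theorem \ref{thm:local} is $Q=A(\tau)e^{\Psi_S(\theta)-n\theta}/\sqrt{2\pi V}$. Put
$$\chi(y)=\frac{G_s(e^z)\,e^{-nz}}{A(\tau)\,e^{\Psi_S(\theta)-n\theta}},\qquad z=\theta+\frac{iy}{\sqrt V},\quad |y|\le\pi\sqrt V,$$
and $\chi(y)=0$ for all other real $y$. Fourier inversion gives
\begin{equation}\label{eq:inversion}
a_s(n+j)\,e^{j\theta}=\frac Q{\sqrt{2\pi}}\int\chi(y)\,e^{-ijy/\sqrt V}\,dy\qquad(j\in\Z).
\end{equation}

\begin{lemma}\label{lem:chi}
There are polynomials $P_0=1,P_1,P_2,\dots$, with $P_m$ of the same parity as $m$, such that for fixed $K$ and large $L$,
$$\int(1+y^2)\,\Big|\chi(y)-e^{-y^2/2}\sum_{m<2K}S^{-m/2}P_m(iy)\Big|\,dy=O(L^{-K}).$$
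The coefficients of $P_m$ are real-analytic functions of $\tau$ of size $O((S/L)^{m/2})$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:gf} with $K+2$ in place of $K$. Where \eqref{eq:major} fails, Lemma \ref{lem:minor} gives $\chi=O(e^{-cL})$, and the support of $\chi$ has length $O(L^{3/2})$. Where \eqref{eq:major} holds we have $|y|=O(\sqrt L)$, so replacing $G_s(e^z)$ by $W_s(z)$ costs $O(L^{-K})$. The resulting function $\tilde\chi$ is $O(e^{-cy^2})$ by Lemma \ref{lem:Psi}. It therefore suffices to treat $|y|\le\log L$.

\ms
Expand $\log\tilde\chi$ by Taylor's theorem. The function $\Psi_S(z)-nz$ contributes $-y^2/2$, followed by the terms
$$\frac{\Psi_S^{(m+2)}(\theta)}{(m+2)!}\Big(\frac{iy}{\sqrt V}\Big)^{m+2}=O\big(L^{-m/2}|y|^{m+2}\big)\qquad(m\ge1).$$
For $j\ge1$ we have $S^jg_k^{(j)}(Sz)=O(S^je^{-|\tau|/3})=O(L^j)$. So the $j$th derivative of $z^kg_k(Sz)$ is $O(L^{j-k})$ for all $j\ge0$. Its $j$th Taylor term is then $O(L^{-m/2}|y|^j)$, where $m=2k+j$. The term with $j=k=0$ cancels $\log A(\tau)$.

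\ms
In both cases, a term with index $m$ is the product of $S^{-m/2}$, a real-analytic function of $\tau$, and a power of $iy$ with the parity of $m$. The derivative bounds hold on the whole segment \eqref{eq:major}, so they also bound the remainders. Exponentiating gives
$$\tilde\chi(y)=e^{-y^2/2}\Big(\sum_{m<2K}S^{-m/2}P_m(iy)+O\big(L^{-K}(1+|y|)^{6K}\big)\Big)\qquad(|y|\le\log L),$$
with $P_m$ as described.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
For large $N$, insert Lemma \ref{lem:chi} into \eqref{eq:inversion} with $j=0$. The odd terms integrate to $0$, and we obtain the theorem with $c_k(\tau)=\int P_{2k}(iy)\varphi(y)\,dy$.

\ms
For bounded $N$, the claim is only that $a_s(n)=O(Q)$. Here $a_s(n)=O(1)$ by Lemma \ref{lem:ends}. Also $Q\ge c$, since $V\asymp1$, $A\asymp1$, and $\Lambda(\tau)-\tau\Lambda'(\tau)\ge0$ by Lemma \ref{lem:f}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unimodal}]
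By \eqref{eq:inversion} and symmetry in $y$ and $y'$,
$$a_s(n)^2-a_s(n-1)a_s(n+1)=\frac{Q^2}{2\pi}\iint\chi(y)\chi(y')\Big(1-\cos\frac{y-y'}{\sqrt V}\Big)\,dy\,dy'.$$
The last factor is at most $(y^2+y'^2)/V$. By Lemma \ref{lem:chi}, replacing $\chi(y)$ by $e^{-y^2/2}$ in both places changes the integral by $O(V^{-1}L^{-1/2})$. So the right side is $Q^2V^{-1}(1+O(L^{-1/2}))$. Thus the sequence is positive and strictly log-concave on $N\ge N_1$, for some $N_1$. By Lemma \ref{lem:ends}, for large $s$ it is non-decreasing before this range and non-increasing after it.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We may assume that $s$ is large. Put
$$Q^*=\frac{Q}{A(0)e^{S\Lambda(0)}}=\frac{\tau\,\varphi(\sqrt S\,w)}{S^{3/2}\,u}.$$
By \eqref{eq:binet}, this equals $Q/Fib_{s+1}$ up to an exponentially small relative error. The definitions of $w$ and $r$ give
\begin{equation}\label{eq:phi-r}
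ww'=\tau\Lambda''(\tau),\qquad \varphi(r)=\varphi(\sqrt S\,w)\,\frac wu\,e^{-\beta^2/(2S)}.
\end{equation}

\ms
{\em Case I:} $|\tau|\ge1$.

\ms
Here $|\theta|=1/L$ and $\Lambda''(\tau)\asymp|\tau|^{-3}$. Hence $|w|\asymp1$, $|u|\asymp|\tau|^{-1/2}$ and $\beta=O(\log(2|\tau|))$. The estimate $\Phi(-x)=x^{-1}\varphi(x)(1+O(x^{-2}))$ and \eqref{eq:phi-r} yield
\begin{equation}\label{eq:mills}
\Phi(-|r|)=LQ^*\Big(1+O\Big(\frac{\log^2(2|\tau|)}S\Big)\Big).
\end{equation}
Since $|\tau|=S/L=O(S)$, this error is both $O(1/L)$ and $o(1)$. Also $r$ has the sign of $\tau$.

\ms
Suppose $\tau\ge1$ and $L$ is large. Multiplying \eqref{eq:inversion} by $e^{-j\theta}$ and summing over $j\ge0$ gives
$$\sum_{m\ge n}a_s(m)=\frac Q{\sqrt{2\pi}}\int\frac{\chi(y)}{1-e^{-z}}\,dy.$$
On the support of $\chi$,
$$\frac1{1-e^{-z}}=\frac1z+O(1)=L\Big(1-\frac{iLy}{\sqrt V}+O\Big(\frac{1+y^2}L\Big)\Big).$$
Apply Lemma \ref{lem:chi} with $K=1$. Both terms of order $L^{-1/2}$ are odd in $y$, so
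$$\sum_{m\ge n}a_s(m)=LQ\,\big(1+O(1/L)\big).$$
This also holds for bounded $L$, because then the left side is $O(1)$ by Lemma \ref{lem:ends} and $LQ\ge c$. Comparing with \eqref{eq:mills} proves the formula for $P(X_s\ge n)$. The formula for $P(X_s\le n)$ follows, since $P(X_s>n)$ and $\Phi(-r)$ are both $O(e^{-cs})$. For $\tau\le-1$, sum over $j\le0$ instead, which produces the factor $1/(1-e^z)$.

\ms
{\em Case II:} $|\tau|<1$.

\ms
Here $L=S$. Regard $\tau$, $r$ and $Q^*$ as functions of a real variable $n$. On any bounded range of $\tau$, \eqref{eq:phi-r} gives
$$\frac d{dn}\Phi(r)=\varphi(r)\,\frac{\sqrt S\,w'+\beta'/\sqrt S}{S^2\Lambda''(\tau)}=Q^*\big(1+O(1/s)\big),$$
and $\frac d{dn}\log Q^*=O(1/s)$. On such a range, Theorem \ref{thm:local} therefore says that
\begin{equation}\label{eq:telescope}
\frac{a_s(m)}{A(0)e^{S\Lambda(0)}}=\big[\Phi(r(m+1))-\Phi(r(m))\big]\big(1+O(1/s)\big).
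\end{equation}
Let $n_1$ be the least integer with $\tau(n_1)\ge1$. Sum \eqref{eq:telescope} over $n\le m<n_1$, and add the formula for $P(X_s\ge n_1)$ from Case I. All terms are positive, so $P(X_s\ge n)=\Phi(-r)(1+O(1/s))$. The lower tail is obtained in the same way from the increments $\Phi(r(m))-\Phi(r(m-1))$. \qed

\begin{proof}[Proof of Corollary \ref{cor:constant}]
Let $Z=(X_s-S^2\Lambda'(0))/\sqrt{S^3\Lambda''(0)}$, and let $\xi$ be the value of $Z$ that corresponds to $n$. With $\tau_1=\tau\sqrt{\Lambda''(0)}$, Taylor's theorem gives
$$\xi/\sqrt S=\tau_1+\kappa\tau_1^2/2+O(|\tau_1|^3),\qquad w=\tau_1+\kappa\tau_1^2/3+O(|\tau_1|^3).$$
So for $|\xi|\le c\sqrt s$ we have $r=\xi+(\beta(0)-\kappa\xi^2/6)/\sqrt S+O((1+|\xi|^3)/s)$. Rounding $n$ changes $r$ by only $O(s^{-3/2})$. Using the lower tail in Theorem \ref{thm:main} for $\xi\le0$ and the upper tail for $\xi>0$, we get
\begin{equation}\label{eq:Z}
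P(Z\le\xi)-\Phi(\xi)=\frac{\beta(0)-\kappa\xi^2/6}{\sqrt S}\,\varphi(\xi)+O\big(e^{-c\xi^2}/s\big).
\end{equation}
This extends to all real $\xi$, because $P(|Z|>c\sqrt s)$ is exponentially small and $|Z|=O(\sqrt s)$.

\ms
Integrating \eqref{eq:Z} against $1$ and $2\xi$ gives $EZ=(\kappa/6-\beta(0))/\sqrt S+O(1/s)$ and $EZ^2=1+O(1/s)$. Substituting $\xi=EZ+x\sqrt{\operatorname{Var}Z}$ into \eqref{eq:Z} gives \eqref{eq:edgeworth}. Finally, $|1-x^2|\varphi(x)$ is largest at $x=0$, and $|\kappa|/(6\sqrt{2\pi})=C_*$.
\end{proof}

\section{The moduli $ds\pm1$}\label{sec:d}

In this section, constants may also depend on $d$ and on a compact range for the parameters. We use the standard abacus description; see \cite{straub}, \cite[Section 2.2]{LSX} and \cite[Section 7]{aydemir}.

\begin{proposition}\label{prop:abacus}
The $(s,ds+1)$-cores with distinct parts correspond bijectively to the vectors $x\in\{0,\dots,d\}^{s-1}$ with $x_jx_{j+1}=0$ for all $j$. For $ds-1$ one adds the condition $x_{s-1}<d$. The size of the core is $y-\binom k2$, where
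$$k=\sum_jx_j,\qquad y=\sum_j\Big(s\binom{x_j}2+jx_j\Big).$$
\end{proposition}

Let $b(y,k)$ count these vectors, and let $H(\tau,\eta)=\sum b(y,k)e^{\tau y/s+\eta k}$. Define
$$\alpha(\tau,v)=\sum_{j=1}^de^{\tau\binom j2+vj},\qquad \la_\pm=\frac{1\pm\sqrt{1+4\alpha}}2,\qquad
\Xi(\tau,\eta)=\int_0^1\log\la_+(\tau,\eta+\tau x)\,dx.$$

\begin{lemma}\label{lem:H}
{\rm(a)} In a complex neighborhood of any compact subset of $\R^2$, we have $H=e^{s\Xi}(F+O(1/s))$, where $F$ is analytic, positive on $\R^2$, and independent of $s$.

{\rm(b)} For real $(\tau,\eta)$ in a compact set, large $s$, and $|t|,|\omega|\le\pi$,
$$|H(\tau+ist,\eta+i\omega)|\le H(\tau,\eta)\exp\big(-cs\min(1,s^2t^2+\omega^2)\big).$$
\end{lemma}

Letting $s\to\infty$ with $st$ and $\omega$ small and fixed shows that the Hessian $\Xi''$ is positive definite on $\R^2$. The next lemma ensures that the quadratic term $\binom k2$ does not create two competing values of $k$.

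\begin{lemma}\label{lem:concave}
We have $1+\tau\,\Xi_{\eta\eta}>0$ on $\R^2$. For each $\tau$, the function $\Xi_\eta(\tau,\cdot)$ maps $\R$ onto $(0,d/2)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:d}]
Following the plan of \cite{KST}, we first fix the number of parts $k$ and then mix.

\ms
The function $h(\zeta,\xi)=\min_{\tau,\eta}\big(\Xi(\tau,\eta)-\tau\zeta-\eta\xi\big)$ is analytic on the open set $\nabla\Xi(\R^2)$. Suppose $(y/s^2,k/s)=\nabla\Xi(\tau,\eta)$, with $(\tau,\eta)$ in a compact set. We have
$$b(y,k)=\frac1{4\pi^2}\int_{-\pi}^\pi\!\int_{-\pi}^\pi H(\tau+ist,\eta+i\omega)\,e^{-(\tau/s+it)y-(\eta+i\omega)k}\,dt\,d\omega.$$
By Lemma \ref{lem:H}(b) we may restrict to $|st|,|\omega|\le s^{-1/2}\log s$. There, by part (a) and Taylor's theorem, the integrand is a Gaussian in $(s^{3/2}t,s^{1/2}\omega)$ times a factor close to $1$. This factor is $1$, plus $s^{-1/2}$ times an odd polynomial, plus $O(1/s)$ times a function of polynomial growth. Hence
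\begin{equation}\label{eq:bivariate}
b(y,k)=\frac{F(\tau,\eta)}{2\pi s^2\sqrt{\det\Xi''(\tau,\eta)}}\;e^{s\,h(y/s^2,\,k/s)}\big(1+O(1/s)\big).
\end{equation}

By Lemma \ref{lem:concave}, the equation $\eta+\tau\,\Xi_\eta(\tau,\eta)=0$ has a unique solution $\eta(\tau)$, which is real-analytic. Evaluating at $(\tau,\eta(\tau))$, put
$$\xi_0(\tau)=\Xi_\eta,\qquad \Lambda_d(\tau)=\Xi+\tau\xi_0^2/2.$$
Differentiation, using $\eta'=-\xi_0-\tau\xi_0'$ and $\xi_0'=\Xi_{\tau\eta}+\Xi_{\eta\eta}\eta'$, gives
$$\Lambda_d'=\Xi_\tau-\frac{\xi_0^2}2,\qquad
\Lambda_d''=\frac{\det\Xi''+(1+\tau\,\Xi_{\eta\eta})\,\xi_0'^{\,2}}{\Xi_{\eta\eta}}>0.$$
For $0\le\xi\le d/2$, which covers every possible value of $k/s$, let
$$\psi(\xi)=\inf_{\tilde\eta\in\R}\big(\Xi(\tau,\tilde\eta)-\tilde\eta\xi\big)-\tau\xi^2/2.$$
In the interior, $\psi''=-1/\Xi_{\eta\eta}-\tau<0$, with $\Xi_{\eta\eta}$ evaluated at the minimizer. Also $\psi'(\xi_0)=0$ and $\psi(\xi_0)=\Lambda_d(\tau)$. The infimum is concave in $\xi$, so its values at the endpoints do not exceed its limits there. Hence $\psi(\xi)<\Lambda_d(\tau)$ for all $\xi\ne\xi_0$.

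\ms
For $\xi=k/s$ and $\tilde\eta$ in a compact set, Lemma \ref{lem:H}(a) gives
\begin{equation}\label{eq:chernoff}
\sum_yb(y,k)\,e^{\tau(y-\binom k2)/s}\le H(\tau,\tilde\eta)\,e^{-\tilde\eta k-\tau\binom k2/s}
=O\big(e^{s(\Xi(\tau,\tilde\eta)-\tilde\eta\xi-\tau\xi^2/2)}\big).
\end{equation}
Fix a compact range of $\tau$ and a small $\delta_1>0$. By compactness, finitely many choices of $\tilde\eta$ show that \eqref{eq:chernoff} is $O(e^{s(\Lambda_d(\tau)-c)})$ whenever $|\xi-\xi_0|\ge\delta_1$. For $|\xi-\xi_0|<\delta_1$, the minimizing $\tilde\eta$ shows that it is $O(e^{s\Lambda_d(\tau)})$.

\ms
Now let $n=s^2\Lambda_d'(\tau)$ be an integer. The number of cores of size $n$ is $a(n)=\sum_kb\big(n+\binom k2,k\big)$. Since $(n/s^2+\xi_0^2/2,\,\xi_0)=\nabla\Xi(\tau,\eta(\tau))$, formula \eqref{eq:bivariate} applies to the terms with $|\xi-\xi_0|<\delta_1$. Each of them equals
$$s^{-2}F_1(\tau,\xi)\,e^{s\psi_1(\xi)}\big(1+O(1/s)\big),\qquad \psi_1(\xi)=h\big(\Lambda_d'(\tau)+\xi^2/2,\ \xi\big).$$
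Here $F_1$ is positive and analytic; it absorbs the difference between $\binom k2$ and $k^2/2$. By the definition of $h$, we have $\psi_1\le\psi-\tau\Lambda_d'(\tau)$, with equality at $\xi_0$. So $\psi_1$ has a unique maximum at $\xi_0$, and $\psi_1''(\xi_0)\le\psi''(\xi_0)<0$.

\ms
Expand about $\xi_0$. By Poisson summation, the resulting Gaussian sums equal the corresponding integrals up to exponentially small errors. The term of order $s^{-1/2}$ is again odd. The remaining values of $k$ are negligible by \eqref{eq:chernoff}. Therefore
$$a(n)=s^{-3/2}F_1(\tau,\xi_0)\sqrt{2\pi/|\psi_1''(\xi_0)|}\;e^{s(\Lambda_d(\tau)-\tau\Lambda_d'(\tau))}\big(1+O(1/s)\big).$$
This is the local formula, with $A_d=2\pi F_1(\tau,\xi_0)\sqrt{\Lambda_d''/|\psi_1''(\xi_0)|}$.

\ms
Next we identify the range it covers. Let $T(\tau)=\sum_na(n)e^{\tau n/s}$. The local formula and \eqref{eq:chernoff} give $\log T(\tau)=s\Lambda_d(\tau)+O(\log s)$. On the other hand, there are at most $(d+1)^s$ cores, so
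$$0\le\log T(\tau)-\max(0,\tau M/s)\le s\log(d+1).$$
Letting $s\to\infty$ and then $\tau\to\pm\infty$ shows that $\Lambda_d'(-\infty)=0$ and $\Lambda_d'(+\infty)=\lim M/s^2$. So for large $s$, the range $\delta M\le n\le(1-\delta)M$ corresponds to values of $\tau$ in a fixed interval $[-\tau_0,\tau_0]$.

\ms
Finally, the local formula implies \eqref{eq:telescope} for $|\tau|\le\tau_0+1$, exactly as before. Markov's inequality applied to $T(\pm(\tau_0+1))$ shows that the sizes beyond this range add an exponentially small relative amount to each tail with $|\tau|\le\tau_0$. The same is true of the normal tails, since $w$ is strictly increasing. Summing \eqref{eq:telescope}, we find that the numbers of cores of size $\le n$ and of size $\ge n$ are
$$A_d(0)\,e^{s\Lambda_d(0)}\,\Phi(\pm r)\big(1+O(1/s)\big).$$
Adding these two counts shows that the total is $A_d(0)e^{s\Lambda_d(0)}(1+O(1/s))$. Dividing by the total finishes the proof.
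\end{proof}

\begin{remark}
For $(s,ds+1)$-cores with $d\ge3$, the local formula cannot hold on the whole range. The size is a quadratic in each $x_j$ with leading coefficient $(s-1)/2$. So if $0<x_j<d$, changing $x_j$ to one of $0$ and $d$ adds at least $(s-1)(d-1)/2$ to the size. Any core of size greater than $M-(s-1)(d-1)/2$ thus has all $x_j\in\{0,d\}$, and its size is divisible by $d/\gcd(d,2)$. We have not determined how close to the ends Theorem \ref{thm:d} remains valid.
\end{remark}

\section{Computational proofs of the lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:cancel}]
For (a), use the identity
$$\Big(\sum|z_a|\Big)^2-\Big|\sum z_a\Big|^2=\sum_{a,b}|z_az_b|\big(1-\cos(\arg z_a-\arg z_b)\big).$$
Its right side is at least $c(\|\omega+mt\|^2+\|t\|^2)$. For $|j-m|\le4$ we have $\|\omega+jt\|\le\|\omega+mt\|+4\|t\|$, and (a) follows.

\ms
For (b), let $\Sigma=\sum_je^{ijt}$. The sum in question is at least $\sum_j(1-\cos(\omega+jt))\ge J-|\Sigma|$. If $J|t|\ge2\pi$, then $|\Sigma|\le\pi/|t|\le J/2$. Otherwise, keeping only the pairs with $|j-j'|\le J/2$,
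\[2J(J-|\Sigma|)\ge J^2-|\Sigma|^2=\sum_{j,j'}\big(1-\cos((j-j')t)\big)\ge cJ^4t^2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:f}]
The inverse of $f$ has derivative $3+1/\sinh y$. So $f$ is real-analytic, with
$$f'=\frac{\sinh f}{1+3\sinh f},\qquad f''=\frac{f'\cosh f}{(1+3\sinh f)^2}>0.$$
At $v=0$ we have $e^f=\gamma$, $\sinh f=1/2$ and $\cosh f=\sqrt5/2$, which gives the listed values. With $x=p_1$,
\begin{equation}\label{eq:x}
p_3=\frac{1-x}{1+x},\quad p_4=xp_3,\quad \nu=\frac{3+2x-3x^2}{1+x},\quad f'=\frac{1-x^2}{3+2x-3x^2}=\frac{p_3+p_4}\nu.
\end{equation}
All six functions in the lemma are thus analytic in $x$ on a neighborhood of $[0,1]$. It is enough to show that $x\in\cA$.

\ms
We have $x+e^v(x^3+x^4)=1$. As $v\to-\infty$ we have $x\to1$, and the implicit function theorem makes $x$ a power series in $e^v$. As $v\to+\infty$, write $x=\eta\xi$ with $\eta=e^{-v/3}$. Then $\xi^3=p_3\to1$ and $\eta\xi+\xi^3+\eta\xi^4=1$, so $\xi$ is a power series in $\eta$. Hence $x\in\cA$, and the limits follow from \eqref{eq:x}.

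\ms
Since $f-v/3=-\log\xi$, the function $f-vf'$ tends to $0$ at $+\infty$, as it does at $-\infty$. Its derivative is $-vf''$, so it is non-negative.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Psi}]
We have $\Psi_y^{(m)}(z)=\int_0^yx^mf^{(m)}(xz)\,dx$. For $m\ge2$ the integrand is $O(x^me^{-x|\theta|/3})$, which gives the upper bounds. For $x\le\ell$ we have $|x\theta|\le1$, so $\Psi_y''(\theta)\ge c\ell^3$. By Taylor's theorem,
$$\re\Psi_y(z)-\Psi_y(\theta)\le-c\ell^3t^2+C\ell^4|t|^3,$$
and the last term is absorbed because $\ell|t|\le\eps$.

\ms
The two numbers in the final claim are $\int_0^Sxf'(x\theta)\,dx$ and $\int_0^Sx\big(\frac13-f'(x\theta)\big)\,dx$. Restricting to $x\le L$ shows that both are at least $cL^2$. By exponential decay, the first is $O(L^2)$ if $\theta\le0$, and the second is $O(L^2)$ if $\theta\ge0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:wkb}]
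Let $v=(j+\frac12)z$. Then $W_{j-m}/W_j=e^{-mf(v)+E_m}$, where
$$E_m(v,z)=\int_0^m\big(f(v)-f(v-xz)\big)\,dx+\sum_{k<K}z^k\big(g_k(v-mz)-g_k(v)\big).$$
Since $e^{(j-1)z}=e^{v-3z/2}$, we get $D_j=D(v,z)$ with
$$D(v,z)=p_1\big(1-e^{E_1}\big)+p_3\big(1-e^{E_3-3z/2}\big)+p_4\big(1-e^{E_4-3z/2}\big).$$
Now treat $v\in\Omega'$ and $z$ as independent variables, with $z$ in a small fixed disc. For any choice of the $g_k\in\cA$, the function $D$ is analytic and
\begin{equation}\label{eq:D}
D(v,z)=O(e^{-|\re v|/3}).
\end{equation}
Indeed, for $\re v\le0$ the quantities $E_1,p_3,p_4$ have this size. For $\re v\ge0$ so do $p_1,p_4$ and $E_3-3z/2$, because $f'\to1/3$ and $\int_0^3(xz/3)\,dx=3z/2$. The Taylor coefficients of $D$ in $z$ belong to $\cA$, and so by \eqref{eq:D} they belong to $\cA_0$.

\ms
The constant coefficient is $0$. Since $E_m=(m^2f'/2-mg_0')z+O(|z|^2)$ and $p_3+p_4=\nu f'$, the coefficient of $z$ is
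$$\nu g_0'-\tfrac12(p_1+9p_3+16p_4)f'+\tfrac32\nu f'=\nu g_0'-(2p_4-p_1)f'.$$
With $x=p_1$ and $g_0=\log A$, we have
$$g_0'=\frac{x(1-3x)f'}{3+2x-3x^2},\qquad 2p_4-p_1=\frac{x(1-3x)}{1+x}.$$
So this coefficient vanishes by \eqref{eq:x}.

\ms
For $k\ge1$, the function $g_k$ first appears in the coefficient of $z^{k+1}$. That coefficient is $\nu g_k'+h_k$, where $h_k\in\cA_0$ depends only on $g_0,\dots,g_{k-1}$. Choose $g_k\in\cA$ to be a primitive of $-h_k/\nu$. Then $D$ vanishes to order $K+1$ at $z=0$. The Schwarz lemma turns \eqref{eq:D} into the required bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:layer}]
Let $\Delta_j(z)=(\cL_zW)_j$ for $j\le3$, and $\Delta_j=0$ for $j\ge4$. These functions are analytic at $0$, and their Taylor coefficients of order less than $K$ do not change when $K$ is increased. We solve
$$\cL_zB\equiv\Delta(z)-b(z)(\mathbf e_0+e^z\mathbf e_2)\pmod{z^K}$$
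one power of $z$ at a time. The equation for $z^k$ has the form $\cL_0B^{(k)}=h-b_k(\mathbf e_0+\mathbf e_2)$. Here the sequence $h$ is determined by the earlier steps and has polynomial growth. In terms of generating functions,
$$(1+x^2)(1+x/\gamma)(1-\gamma x)\sum_jB_j^{(k)}x^j=\sum_jh_jx^j-b_k(1+x^2).$$
Choose $b_k$ so that the right side, say $\sum_j\tilde h_jx^j$, vanishes at $x=1/\gamma$. Its quotient by $1-\gamma x$ then has coefficients $-\sum_{m>j}\tilde h_m\gamma^{j-m}$, which have polynomial growth. Division by $(1+x^2)(1+x/\gamma)$ preserves this property.

\ms
Finally, $|jz|\le2$ for $j\le L$. So the Taylor remainder in the $j$th coordinate of the congruence is $O(|z|^K(j+1)^C)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:H}]
(a) Let $H_j$ be the sum defining $H$, restricted to vectors supported on $\{1,\dots,j\}$. With $H_{-1}=H_0=1$,
$$H_j=H_{j-1}+\alpha(\tau,\eta+\tau j/s)H_{j-2}\qquad(1\le j\le s-2).$$
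Abbreviate $\la_\pm(\tau,\eta+\tau x)$ to $\la_\pm(x)$. In a small enough neighborhood, $|\la_-(x)/\la_+(x)|\le\vartheta<1$ for $0\le x\le1$. Let $P(x)$ be the matrix with columns $(\la_+(x),1)^T$ and $(\la_-(x),1)^T$. Define $U_j$ and $V_j$ by
$$(H_j,H_{j-1})^T=\la_+(1/s)\cdots\la_+(j/s)\,P(j/s)\,(U_j,V_j)^T.$$
With all functions evaluated at $j/s$, the recurrence becomes
$$\binom{U_j}{V_j}=\begin{pmatrix}1&0\\0&\la_-/\la_+\end{pmatrix}\Big(I-\frac1sP^{-1}P'+O(s^{-2})\Big)\binom{U_{j-1}}{V_{j-1}}.$$
So $U_j$ and $V_j$ are bounded, and then $V_j=O(\vartheta^j+1/s)$. If $E$ is the top left entry of $P^{-1}P'$, it follows that $U_j=(1-E(j/s)/s)U_{j-1}+O(\vartheta^j/s+s^{-2})$. Therefore
$$U_{s-2}=U_0\exp\Big(-\int_0^1E\Big)+O(1/s),\qquad U_0=\frac{\la_+(0)}{\la_+(0)-\la_-(0)}.$$
By the trapezoid rule, $\prod_{j=1}^{s-2}\la_+(j/s)=e^{s\Xi}\la_+(0)^{-1/2}\la_+(1)^{-3/2}(1+O(1/s))$. Finally $H=H_{s-2}+(\alpha^*+O(1/s))H_{s-3}$, where $\alpha^*$ is the sum $\alpha(\tau,\eta+\tau)$, with its last term omitted in the case $ds-1$. This proves (a).

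\ms
(b) Consider the blocks $\{m-1,m,m+1,m+2\}$ for $m=2,7,12,\dots$ with $m+2\le s-2$. Once the coordinates outside the blocks are fixed, the sum factors over the blocks. Each factor contains the terms for the patterns $0000$, $0100$ and $0010$, whose arguments are $0$, $\omega+mt$ and $\omega+(m+1)t$. By Lemma \ref{lem:cancel}(a) we gain a factor $\exp\big(-c\sum_{1\le j\le s/2}\|\omega+jt\|^2\big)$. If $s|t|\le|\omega|$, every term of this sum is at least $\omega^2/4$. Otherwise apply Lemma \ref{lem:cancel}(b).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:concave}]
Let $e_j=e^{\tau\binom j2+vj}$, so that $e_0=1$ and $\alpha=e_1+\dots+e_d$. Put $\bar x=\sum_{j=1}^dje_j/\alpha$ and $R=\sqrt{1+4\alpha}$. Then
$$\rho(v):=\partial_v\log\la_+=\tfrac12\bar x(1-1/R).$$
This tends to $0$ at $-\infty$ and to $d/2$ at $+\infty$. Together with $\Xi_{\eta\eta}>0$, this proves the second claim. The first claim is clear for $\tau\ge0$.

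\ms
Let $\tau=-b<0$. Since $\tau\,\Xi_{\eta\eta}=\rho(\eta+\tau)-\rho(\eta)$, we must show that $\rho(v+b)-\rho(v)<1$ for all $v$. Mark values at $v+b$ with a tilde. Then $\tilde e_j=e^{v+b}e_{j-1}$. So the mean $\tilde x$ at $v+b$ is $1$ plus the mean of $j$ under the weights $e_0,\dots,e_{d-1}$, and hence $\tilde x\le\bar x+1$. Now
$$2\big(\rho(v+b)-\rho(v)\big)=(\tilde x-\bar x)\Big(1-\frac1{\tilde R}\Big)+\frac{\bar x}R\Big(1-\frac R{\tilde R}\Big).$$
The first term is less than $1$. We show that the second is at most $1$, and for this we may assume $\bar x>R$.

\ms
From $e_{j+j'}\le e_je_{j'}$ we get $\sum_jje_j\le\alpha(1+\alpha)$, that is, $\bar x\le1+\alpha$. Together with $\bar x>R$, this gives
$$\alpha>2,\qquad \bar x>R>3,\qquad \bar x/\alpha<3/2.$$
Under the weights $e_j/\alpha$, the mean of $e_{j-1}/e_j=e^{b(j-1)-v}$ is at most $1+1/\alpha$. By Jensen's inequality, $b(\bar x-1)\le\zeta$, where $\zeta=v+1/\alpha$. Thus $b\le\zeta/2$ and $b\bar x\le3\zeta/2$. Since $\alpha\le\tilde\alpha\le e^{v+b}(1+\alpha)$,
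$$1-R/\tilde R\le1-\sqrt{\alpha/\tilde\alpha}\le\tfrac12\log(\tilde\alpha/\alpha)\le\tfrac12(\zeta+b)\le\tfrac34\zeta.$$
It remains to prove that $\bar x\zeta\le\frac43R$. If $\zeta\le2/\alpha$, then $\bar x\zeta<3$ and we are done. Otherwise let $m=\lceil\bar x\rceil$, so that $4\le m\le d$. The AM--GM inequality for $e_1,\dots,e_m$ gives
$$\log\frac\alpha4\ge\log\frac\alpha m\ge\frac{m+1}2\Big(v-\frac{b(m-1)}3\Big)\ge\frac{\bar x}2\Big(\frac\zeta2-\frac1\alpha\Big).$$
Hence $\bar x\zeta\le4\log(\alpha/4)+3\le\frac83\sqrt\alpha<\frac43R$. For the middle inequality, note that the difference of the two sides is smallest at $\alpha=9$, where it equals $5-4\log(9/4)>0$.
\end{proof}

\end{document}
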